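\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ther}{Theorem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sig}{\Sigma}
\newcommand{\bd}{\partial}
\newcommand{\x}{\times}
\newcommand{\ssw}{\mathrm{SW}}
\newcommand{\sw}{\mathcal{SW}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\wt}{\widetilde}

\title[Symplectic $4$--manifolds with the same Seiberg--Witten invariants]
{Infinitely many symplectic $4$--manifolds with given fundamental group and the same Seiberg--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every nontrivial finitely presented group is the fundamental group of infinitely many closed symplectic $4$--manifolds which are homeomorphic, have the same Seiberg--Witten invariants, and are pairwise nondiffeomorphic. If the group is not residually finite, the Seiberg--Witten invariants of all finite covers can be made to agree as well.
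\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to show that, for any nontrivial finitely presented fundamental group, the Seiberg--Witten invariant can miss infinitely many symplectic smooth structures on one topological $4$--manifold. We also show that the invariants of finite covers do not repair this in general.

Wang \cite{W} found two homeomorphic, nondiffeomorphic $4$--manifolds with $\pi_1=\Z_2$ and vanishing Seiberg--Witten invariants. The first symplectic examples, whose invariants are necessarily nonzero, are due to Fintushel and Stern \cite{FS}. They form a pair with $\pi_1=\Z_{105}$ and are told apart by their universal covers. This led to the proposal that the invariants of a manifold be considered together with those of its finite covers \cite{FS,FSicm}. Park and Yun \cite[Theorem 1.1]{PY} developed the same method to obtain, for each $n$, a family of $n$ such symplectic manifolds. (See \cite{BSS} for recent work on smooth structures detected in finite covers.)

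We shall construct \emph{infinite} families of homeomorphic, pairwise nondiffeomorphic, minimal symplectic $4$--manifolds with the same Seiberg--Witten invariants, whose fundamental group $G$ is \emph{any} nontrivial finitely presented group. If $G$ is not residually finite, then one can arrange that the homeomorphisms preserve the invariants of every finite cover, with either orientation. The precise statement is Theorem~\ref{main}. The one group which we do not reach is the trivial group. Simply connected candidates were given in \cite{FSfam}, and our argument does not apply to them.

The examples are instances of Gompf's construction \cite{G}, written as link surgeries in the manner of \cite{KL4M,MT}. They differ only in the framing of one component of the link. As in \cite{FS}, the difference becomes visible in the universal cover. Since this cover need not be compact, we use the genera of the surfaces it contains in place of its Seiberg--Witten invariant. Covers were used to bound genera by Kronheimer \cite{K}, and genus bounds obtained from embeddings in closed manifolds were used to distinguish smooth structures in \cite{AY,Gopen}. In our case the second homology of the cover need not be finitely generated over $\Z[G]$, and we use von Neumann dimension to extract a finite invariant from these bounds.

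We recall the facts that we need. For a closed oriented $4$--manifold $X$ with $b^+>1$, the Seiberg--Witten invariant is a finitely supported integer-valued function $\ssw_X$ on the set of $spin^c$ structures. Its overall sign depends on a homology orientation. If $\ssw_X(\fs)\ne0$, we call $\fs$ and $c_1(\fs)$ \emph{basic}. Using Poincar\'e duality, put
\[ \sw_X=\sum_{\fs}\ssw_X(\fs)\exp(c_1(\fs))\in\Z[H_2(X;\Z)]. \]
Orientation-preserving homeomorphisms act naturally on $spin^c$ structures (see \cite{Gspin}). We say that $f\colon X\to X'$ \emph{preserves the Seiberg--Witten invariant} if, for suitable homology orientations, $\ssw_{X'}(f_*\fs)=\ssw_X(\fs)$ for every $\fs$.

By a \emph{surface} in a $4$--manifold we mean a smoothly embedded, closed, connected, oriented surface $S$ of positive genus. We write
\[ \|S\|=2\,\mathrm{genus}(S)-2-S\cdot S. \]
If $X$ is symplectic with $b^+>1$, then $\sw_X\neq0$ and $X$ has simple type \cite{T}. Every basic class $\kappa$ and every surface $S$ in $X$ then satisfy the adjunction inequality \cite{KM,MST,OS}
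\begin{equation}\label{adj}
 |\kappa\cdot S|\le\|S\|.
\end{equation}
Finally, if $b^+(X)>1$ and $X$ contains an embedded sphere of nonnegative square which is nonzero in rational homology, then $\ssw_X=0$ \cite{FSimm}.

\section{Link surgery with the K3 surface}

Let $F$ be a regular fiber of the elliptic K3 surface $E(2)$, and let $A$ be the complement of an open tubular neighborhood of $F$. We also write $F$ for a parallel fiber in $A$. The manifold $A$ is simply connected and spin, and $\bd A=F\x\bd D^2$ is a $3$--torus. Since $H_3(A,\bd A)=H^1(A)=0$, the group $H_2(\bd A)$ injects into $H_2(A)$, as the radical of the intersection form. The same is true of the complement of a fiber in $E(1)$.

The complement of the nucleus of $E(2)$ is the Milnor fiber $\Phi$ of $x^2+y^3+z^{11}$. Its intersection form is unimodular of rank $20$, with $b^+=2$, and it contains a homologically essential torus of square zero \cite{GS}. Since $b_2(A)=23$, we have
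\begin{equation}\label{split}
 H_2(A)=H_2(\bd A)\oplus H_2(\Phi).
\end{equation}

Let $L$ be an oriented framed link in a closed oriented $3$--manifold $Y$, with exterior $M$. Define
\[ X(Y,L)=(S^1\x M)\cup\bigcup_i A_i , \]
with one copy $A_i$ of $A$ for each component $L_i$. The gluing identifies $F$ with $S^1\x\ell_i$, where $\ell_i$ is the framing curve of $L_i$, and it identifies $\bd D^2$ with the meridian of $L_i$. This is the fiber sum of $S^1\x Y$ with copies of $E(2)$ along the tori $S^1\x L_i$. If these tori are symplectic for some symplectic form on $S^1\x Y$, then $X(Y,L)$ is symplectic for every choice of framings, with a form that is positive on the fibers of the $A_i$ \cite{G}. For nonempty $L$, van Kampen's theorem gives
\[ \pi_1(X(Y,L))=\pi_1(Y)/\langle\!\langle L_i\rangle\!\rangle . \]

We shall need two gluing theorems. The first is due to Taubes.

\begin{ther}[\cite{Ttori}]
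Let $X=X_1\cup X_2$ be a closed oriented $4$--manifold with $b^+>1$, split along a $3$--torus on which a class $\varpi\in H^2(X;\R)$ is nonzero. Then $\sw_X$ is the product of the images of the relative invariants of $(X_1,\varpi)$ and $(X_2,\varpi)$, which are formal series on $H_2(X_1)$ and $H_2(X_2)$. Up to sign, the relative invariant of the complement of a fiber $F$ in $E(k)$ is $(t-t^{-1})^{k-1}$, where $t=\exp([F])$.
\end{ther}

The second is due to Morgan, Mrowka and Szab\'o.

\begin{ther}[\cite{MMS}]
Let $Z$ be a compact oriented $4$--manifold with $\bd Z=T^3$ and $b^+>1$. For a primitive class $\gamma\in H_1(T^3)$, let $Z(\gamma)=Z\cup(T^2\x D^2)$ be the filling in which $\bd D^2=\gamma$. Homology orientations can be chosen so that, for each $spin^c$ structure $\fs$ on $Z$ which is trivial on $\bd Z$, the sum of $\ssw_{Z(\gamma)}$ over all extensions of $\fs$ is a linear function of $\gamma$.
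\end{ther}

Our homeomorphisms come from the following case of a theorem of Boyer, which rests on Freedman's work.

\begin{ther}[{\cite[Theorem 0.7, Proposition 0.8]{B}}]
Let $V$ be a compact simply connected spin $4$--manifold with connected boundary. Let $\varphi$ be an orientation-preserving homeomorphism of $\bd V$ which preserves the induced spin structure. Suppose that there is an isometry $\Lambda$ of $H_2(V)$ such that $\varphi_*$, $\Lambda$, $(\Lambda^*)^{-1}$, $\varphi_*$ form an automorphism of the exact sequence
\[ 0\to H_2(\bd V)\to H_2(V)\to H_2(V,\bd V)\to H_1(\bd V)\to0 , \]
where $H_2(V,\bd V)$ is identified with the dual of $H_2(V)$. Then $\varphi$ extends to a homeomorphism of $V$.
\end{ther}

We record three properties of $A$.

\begin{lem}\label{extend}
Every element $\varphi\in SL(3,\Z)$ which is congruent to the identity mod~$2$, acting linearly on $\bd A=T^3$, extends to a homeomorphism of $A$.
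\end{lem}

\begin{proof}
The map $\varphi$ fixes the Lie group spin structure and acts trivially on $H^1(T^3;\Z_2)$, so it fixes every spin structure. Take $\Lambda=\varphi_*\oplus\mathrm{id}$ in \eqref{split}. This is an isometry which restricts to $\varphi_*$ on $H_2(\bd A)$. The condition at $H_1(\bd A)$ follows by duality, since $\varphi$ preserves the intersection pairing of $T^3$.
\end{proof}

\begin{lem}\label{tori}
The space $H_2(A;\R)$ is spanned by embedded tori of square zero.
\end{lem}

\begin{proof}
This is clear for the summand $H_2(\bd A;\R)$. The subspace of $H_2(\Phi;\R)$ spanned by such tori is nonzero. It is invariant under the Picard--Lefschetz reflections in the vanishing spheres, since these are induced by diffeomorphisms of $\Phi$. The vanishing spheres span a nondegenerate space and have a connected Dynkin diagram, so the reflections act irreducibly. Hence the subspace is all of $H_2(\Phi;\R)$.
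\end{proof}

\begin{lem}\label{width}
Let $(X,\omega)$ be a closed symplectic $4$--manifold containing two disjoint copies of $A$. Let $F$ be the fiber of one of them, and assume that $\omega(F)\ne0$. Then $|F\cdot S|\le\|S\|$ for every surface $S$ in $X$.
\end{lem}

\begin{proof}
Write $X=X_1\cup A$ with $F\subset A$. Let $X^\flat$ be the result of replacing $A$ by the complement of a fiber in $E(1)$. Both manifolds have $b^+>1$, because $X_1$ contains the other copy of $A$. Since $H_2(T^3)$ injects into the homology of the new piece, the class $[\omega]|_{X_1}$ extends over $X^\flat$, and $H_2(X_1)\to H_2(X^\flat)$ is injective. By Taubes' theorem, the relative invariant of $X_1$ maps to $\pm\sw_{X^\flat}$, so it has only finitely many terms. Applying the theorem to $X$ now gives
\[ \sw_X=Q\cdot(t-t^{-1}),\qquad t=\exp([F]), \]
with $Q\in\Z[H_2(X)]$. Since $X$ is symplectic, $Q\ne0$.

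Grade the group ring by intersection number with $S$. If $F\cdot S\neq0$, the highest and lowest homogeneous parts of $\sw_X$ are those of $Q$ multiplied by units, and their degrees differ by at least $2|F\cdot S|$. So some basic class $\kappa$ has $|\kappa\cdot S|\ge|F\cdot S|$. This is trivially true also when $F\cdot S=0$. Now apply \eqref{adj}.
\end{proof}

\section{Links in $\Sig\x S^1$}

From now on, fix a finitely presented group $G$ and an element $g\ne1$ of $G$. We need a link which presents $G$ and has a meridian that bounds in those covers to which $g$ lifts. We write $\theta$ for the coordinate on the circle factor of $\Sig\x S^1$.

\begin{prop}\label{link}
There are a closed oriented $2$--manifold $\Sig$ of positive genus and an oriented framed link $L$ in $Y=\Sig\x S^1$, with exterior $M$ and three distinguished components $J,J',J''$, which have the following properties.
\begin{enumerate}
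\item[(a)] For some closed $1$--form $\xi$ on $\Sig$, the form $d\theta+\xi$ is positive along $L$.
\item[(b)] The quotient of $\pi_1(Y)$ by the components of $L$ is $G$, and the circle factor is trivial in this quotient.
\item[(c)] The meridian $\mu$ of $J$ bounds a punctured torus $P\subset M$ whose fundamental group has image $\langle g\rangle$ in $G$, up to conjugacy.
\item[(d)] In the $G$--cover $\wt M$ of $M$ there is a finite $2$--chain $\Pi$ with
\[ \bd\Pi=\ell-g\ell+\ell'-\ell'' , \]
where $\ell,\ell',\ell''$ are lifts of the framing curves of $J,J',J''$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a presentation $\langle x_1,\dots,x_k\mid r_1,\dots,r_m\rangle$ of $G$ with $x_1=g$. Let $\Sig$ have genus $k$, with standard generators $x_i,y_i$ of its fundamental group. Then $G$ is the quotient of $\pi_1(\Sig)$ by the $y_i$ and the $r_j$. Represent $x_1$ and $y_1$ by simple closed curves $x$ and $y$ which meet once. Let $H$ be a regular neighborhood of $x\cup y$, let $c=\bd H$, and pick $p\in c$. Put $J=y\x\{0\}$, framed by $\Sig\x\{0\}$.

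The classes $y_2,\dots,y_k$, and all words in $x_1,\dots,x_k$, are carried by $\Sig\setminus x$. Represent $y_2,\dots,y_k,r_1,\dots,r_m$ by smooth free loops
\[ \gamma_j\colon S^1\to\Sig\setminus(x\cup\{p\}),\qquad \gamma_j(0)\notin H . \]
After a small perturbation their graphs $\{(\gamma_j(\theta),\theta)\}$ are pairwise disjoint. They miss $x\x S^1$, $H\x\{0\}$ and $\{p\}\x S^1$.

Let $N$ be a thin regular neighborhood of $(c\x\{0\})\cup(\{p\}\x S^1)$, disjoint from these graphs, from $J$ and from $x\x S^1$. It is a handlebody of genus two. In its interior choose two more disjoint graphs. The first, $J'$, is the graph of a constant loop. The second, $J''$, is the graph of a loop which runs once along $c$ while $\theta$ is near $0$, and stays near $p$ otherwise. The direction of $c$ is specified below.

Let $c^*\subset\bd N$ be the curve parallel to $c$ in $H\x\{0\}$. The class $c^*+J'-J''$ vanishes in $H_1(N)$. If $J'$ and $J''$ are replaced by framing curves, the resulting class in $H_1(N\setminus(J'\cup J''))$ is therefore a combination of the two meridians. Choose the framings of $J'$ and $J''$ so that this combination is zero. Let $L$ consist of $J,J',J''$ and the graphs of the $\gamma_j$, the latter with arbitrary framings.

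The form $d\theta$ is positive along every graph. So (a) holds with $\xi$ a small closed $1$--form which is positive along $y$. The component $J'$ kills the circle factor. Then $J$ and the graphs of the $\gamma_j$ kill the $y_i$ and the $r_j$, while $J''$ imposes no new relation. This proves (b). The torus $x\x S^1$ meets $L$ transversely in a single point, which lies on $J$. This gives (c).

For (d), remove $N$ and a neighborhood of $J$ from $H\x\{0\}$. What remains is a pair of pants in $M$, bounded by $c^*$ and two framing curves of $J$. Its fundamental group is trivial in $G$, so it lifts to $\wt M$. The curve $x$ leaves $J$ on one side, crosses the pair of pants, and returns on the other side. Hence a suitable lift has boundary $\ell-g\ell-\tilde c^*$, up to a homology in $\bd\wt M$. We orient $c$ so that this sign is correct. The group $\pi_1(N)$ is also trivial in $G$, so the homology that we arranged inside $N$ lifts to a homology between $\tilde c^*$ and $\ell''-\ell'$. Adding these chains gives $\Pi$.
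\end{proof}

\section{The examples}

Let $L_n$ be the link of Proposition~\ref{link} with $n\mu$ added to the framing curve of $J$. Our examples are
\[ X_n=X(Y,L_n),\qquad n\in2\Z . \]
Thus $X_n=B\cup A$, where $A$ is the piece attached along $J$, and $B$ does not depend on $n$. We call a connected finite cover of $X_n$ \emph{admissible} if the corresponding subgroup of $G$ contains every conjugate of $g$. The trivial cover is admissible.

\begin{thm}\label{same}
The $X_n$ are closed minimal symplectic $4$--manifolds with fundamental group $G$. There are homeomorphisms $f_n\colon X_0\to X_n$, inducing the identity on $G$, whose lifts to all admissible covers preserve the Seiberg--Witten invariant. With the opposite orientation, every finite cover of every $X_n$ has vanishing Seiberg--Witten invariant.
\end{thm}

\begin{proof}
Let $s$ be the coordinate on the first factor of $S^1\x Y$, and let $\omega_\Sig$ be an area form on $\Sig$. The form
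\begin{equation}\label{form}
 \omega_\Sig+ds\wedge(d\theta+\xi)
\end{equation}
is symplectic, and by (a) so are the tori $S^1\x L_i$. Hence $X_n$ is symplectic. It is minimal by Usher's theorem \cite{U}, since the summands $T^2\x\Sig$ and $E(2)$ are minimal and not ruled. By (b), $\pi_1(X_n)=G$.

The gluing maps of $A$ in $X_0$ and $X_n$ differ by an elementary matrix with off-diagonal entry $\pm n$. Since $n$ is even, Lemma~\ref{extend} extends the identity of $B$ to a homeomorphism $f_n\colon X_0\to X_n$. Every finite cover contains a copy of $\Phi$, and so has $b^->1$ and contains a sphere of square $-2$. This proves the last assertion.

Now let $X_n'\to X_n$ be an admissible cover, of degree $d$. Then
\[ X_n'=B'\cup A_1\cup\dots\cup A_d , \]
where $B'$ is a connected cover of $B$. The lift $f_n'$ of $f_n$ is the identity on $B'$. Let $R_i\subset\bd A_i$ be the lift of the torus $S^1\x\mu$. By (c), the $3$--manifold $S^1\x P$ lifts to $d$ disjoint copies $P_1,\dots,P_d\subset B'$, with $\bd P_i=R_i$. So each $R_i$ is nullhomologous in $B'$. We first match the $spin^c$ structures of $X_0'$ and $X_n'$ by means of surgery, and then compare this matching with $f_n'$.

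\medskip
\noindent\emph{Step 1.}
Insert a collar $S^1\x(T^2\x I)$ between $B'$ and $A_i$, and push $R_i=S^1\x\mu$ into its middle level. Let $m$ be the meridian of the curve $\mu$ in $T^2\x I$, and let $\lambda$ be its pushoff in the level torus. Surgery on $\mu$ with slope $m+n\lambda$ changes the gluing by $n$ Dehn twists along $\mu$. With the appropriate orientation of $m$, the manifold $X_n'$ is therefore obtained from $X_0'$ by surgery of slope $m+n\lambda$ on each $R_i$.

Perform these surgeries one at a time. At the $i$th stage let $Z$ be the exterior of $R_i$, so that we pass from $Z(m)$ to $Z(m+n\lambda)$. In both fillings the core torus is parallel to $S^1\x\lambda$, so it is nullhomologous. Hence restriction identifies the $spin^c$ structures of either filling with those of $Z$ that are trivial on $\bd Z$.

Surgery with slope $\lambda$ turns $T^2\x I$ into a connected sum of two solid tori. So $Z(\lambda)$ contains a copy of $S^1\x S^2$ which separates $A_i$ from $B'$. Its circle factor bounds on both sides, since each side contains a copy of $A$. This gives a $2$--cycle which meets $\{pt\}\x S^2$ once. Thus $Z(\lambda)$ contains an essential sphere of square zero, and $\ssw_{Z(\lambda)}=0$. By the theorem of Morgan, Mrowka and Szab\'o, corresponding $spin^c$ structures on $Z(m)$ and $Z(m+n\lambda)$ have equal invariants.

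After $d$ steps we have a bijection $\Psi$ from the $spin^c$ structures of $X_0'$ to those of $X_n'$, such that $\fs$ and $\Psi\fs$ agree away from the surgery tori and
\[ \ssw_{X_n'}(\Psi\fs)=\ssw_{X_0'}(\fs). \]

\medskip
\noindent\emph{Step 2.}
It remains to show that $\Psi\fs=(f_n')_*\fs$ when $\fs$ is basic. By Lemma~\ref{tori} and \eqref{adj}, the real class $c_1(\fs)$ vanishes on each $A_i$. It is therefore dual to a class $z\in H_2(B';\R)$. Since $f_n'$ is the identity on $B'$, the real Chern class of $(f_n')_*\fs$ is dual to $z$ in $X_n'$. So is that of $\Psi\fs$, because restriction to the complement of the nullhomologous core tori is injective on $H^2$. Thus $\Psi\fs$ and $(f_n')_*\fs$ differ by a torsion class, and this class vanishes on $B'$.

The group $H_1(X_n')$ is the quotient of $H_1(B')$ by the images of the $H_1(\bd A_i)$. The circle factor of $S^1\x M$ bounds in the copies of $A$ contained in $B'$, and the lifts of $\mu$ bound in the $P_i$. So we are dividing only by the $d$ lifts of the framing curve of $J$. Their intersection numbers with $P_1,\dots,P_d$ form the identity matrix, up to sign. Hence $H_1(B')\to H_1(X_n')$ is a split surjection. By the universal coefficient theorem, the torsion of $H^2(X_n')$ injects into $H^2(B')$. It follows that $\Psi\fs=(f_n')_*\fs$.

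Since $\Psi$ is a bijection between the sets of basic structures, $f_n'$ preserves the Seiberg--Witten invariant.
\end{proof}

\section{Their universal covers}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $G$ be a nontrivial finitely presented group. There are infinitely many closed minimal symplectic $4$--manifolds with fundamental group $G$ which are pairwise nondiffeomorphic, and any two of which are related by a homeomorphism preserving the Seiberg--Witten invariant.

Given $g\ne1$ in $G$, the manifolds and homeomorphisms can be chosen so that the invariant is preserved, with either orientation, in every finite cover whose group contains all conjugates of $g$. In particular:
\begin{enumerate}
\item[(i)] if $G$ is not residually finite, one can match the invariants of all finite covers;
\item[(ii)] if $G$ is infinite, one can match the invariants of all covers up to any prescribed degree.
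\end{enumerate}
\end{thm}

For (i), take $g$ in the intersection of all subgroups of finite index. For (ii), take $g$ in the intersection of the finitely many subgroups of index at most the given degree. So, by Theorem~\ref{same}, all that we need to prove is that the $X_n$ realize infinitely many diffeomorphism types. They have nonzero signature, so any diffeomorphism between them preserves orientation.

Let $\wt\Sig$ be the $G$--cover of $\Sig$. Every component of $L$ is trivial in $G$, so the preimage $\wt L\subset\wt\Sig\x S^1$ is a locally finite union of circles. Its exterior is $\wt M$. The universal cover $\wt X_n$ is the union of $S^1\x\wt M$ and one copy of $A$ for each component of $\wt L$. Homology of $\wt X_n$ will always be taken with compact supports.

\begin{lem}\label{cover}
Let $F$ be the fiber of any one of these copies of $A$. Then $|F\cdot S|\le\|S\|$ for every surface $S$ in $\wt X_n$.
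\end{lem}

\begin{proof}
The compact set $S\cup F$ meets only finitely many of the copies of $A$. Choose a finite framed sublink $\hat L\subset\wt L$, with at least two components, which includes the components corresponding to these copies. Choose a compact connected subsurface $\Sig_0\subset\wt\Sig$ such that $\operatorname{int}\Sig_0\x S^1$ contains a closed tubular neighborhood of $\hat L$ and the projection of $S\cap(S^1\x\wt M)$ to $\wt M$. Let $\hat\Sig$ be the double of $\Sig_0$. If $G$ is finite, simply take $\hat\Sig=\Sig_0=\wt\Sig$.

By construction, a neighborhood of $S\cup F$ embeds in the closed manifold
\[ \hat X=X(\hat\Sig\x S^1,\hat L). \]
Since $\hat\Sig$ retracts onto $\Sig_0$, the lift of $\xi$ extends from $\Sig_0$ to a closed $1$--form on $\hat\Sig$. Formula \eqref{form} then makes the tori $S^1\x\hat L$ symplectic. So $\hat X$ is symplectic, with a form that is positive on $F$. The result follows from Lemma~\ref{width}.
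\end{proof}

Next we define the invariant. Let $X$ be any closed oriented smooth $4$--manifold with fundamental group $G$. For $\rho,z\in H_2(\wt X;\Z)$ put
\[ \lambda_\rho(z)=\sum_{h\in G}(z\cdot h\rho)\,h\ \in\ \Z[G]\subset\ell^2(G). \]
The map $\lambda_\rho$ is $G$--equivariant. Call $\rho$ \emph{large} if the closed linear span of the image of $\lambda_\rho$ has von Neumann dimension at least $1/2$. (We use only the additivity and continuity of this dimension; see \cite[Theorem 1.12]{Lu}. For finite $G$ it is the ordinary dimension divided by $|G|$.) Let $\nu(X)$ be the least integer $N\ge0$ such that every large class has nonzero intersection with some surface $S\subset\wt X$ with $\|S\|\le N$.

An orientation-preserving diffeomorphism lifts to the universal covers and conjugates one deck group to the other. So it preserves $\nu$.

\begin{lem}\label{finite}
The number $\nu(X)$ is finite.
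\end{lem}

\begin{proof}
Triangulate $X$, and let $C$ be the space of square-summable simplicial $2$--chains of $\wt X$. It is a finite direct sum of copies of $\ell^2(G)$. Enumerate the finite integral $2$--cycles as $z_1,z_2,\dots$. Let $W_k\subset C$ be the closed span of the translates of $z_1,\dots,z_k$, and let $W$ be the closure of $\bigcup_k W_k$. Then $\dim W_k$ increases to $\dim W<\infty$. Fix $k$ with
\[ \dim W-\dim W_k<1/2 , \]
and represent $z_1,\dots,z_k$ by surfaces $S_1,\dots,S_k$.

Any class $\rho$ is represented by a finite cycle in the dual cell structure. Hence $\lambda_\rho$ is induced by a bounded equivariant operator $C\to\ell^2(G)$. If $\rho\cdot hS_i=0$ for all $h\in G$ and $i\le k$, this operator vanishes on $W_k$. The closure of the image of $W$ then has dimension at most $\dim W-\dim W_k$, so $\rho$ is not large. Therefore $\nu(X)\le\max_i\{0,\|S_i\|\}$.
\end{proof}

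\begin{lem}\label{growth}
For each $n$, we have $\nu(X_n)\ge|n|/4$.
\end{lem}

\begin{proof}
Let $\ell,\ell',\ell''$ and $\Pi$ be as in Proposition~\ref{link}(d). Let $\tilde\mu$ be the meridian of the component of $\wt L$ which has framing curve $\ell$. In $H_2(\wt X_n;\Z)$ put
\[ T=[S^1\x\ell],\qquad R=[S^1\x\tilde\mu],\qquad \rho=R-gR . \]
Let $F,F',F''$ be the fiber classes of the copies of $A$ attached along the components of $\ell,\ell',\ell''$. By the definition of $X_n$,
\[ F=T+nR,\qquad F'=[S^1\x\ell'],\qquad F''=[S^1\x\ell''] . \]
The chain $S^1\x\Pi$ shows that $T-gT+F'-F''=0$. Hence
\[ n\rho=F-gF+F'-F'' . \]
Applying Lemma~\ref{cover} to each of the four terms, we find that
\begin{equation}\label{key}
 |n|\,|\rho\cdot S|\le4\|S\|
\end{equation}
for every surface $S\subset\wt X_n$.

It remains to see that $\rho$ is large. Each boundary curve of $\{pt\}\x\Pi$ bounds in the adjacent copy of $A$. Capping off these curves gives a class $V\in H_2(\wt X_n;\Z)$. Push the torus $S^1\x h\tilde\mu$ slightly into $S^1\x\wt M$. It then misses the caps, and its intersection number with $\{pt\}\x\Pi$ is the coefficient of $h\ell$ in $\bd\Pi$, up to a sign independent of $h$. So $\lambda_R(V)=\pm(1-g)$, and
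\[ \lambda_\rho(V)=\pm(1-g)(1-g^{-1}). \]
Right multiplication by $(1-g)(1-g^{-1})$ is a self-adjoint operator on $\ell^2(G)$. Its kernel consists of the functions which are constant on the cosets $h\langle g\rangle$. This kernel has dimension $1/r$ if $g$ has finite order $r$, and is zero otherwise. Since $g\ne1$, the closed span of the translates of $\lambda_\rho(V)$ has dimension at least $1/2$. Thus $\rho$ is large.

Some surface $S$ with $\|S\|\le\nu(X_n)$ therefore has $\rho\cdot S\ne0$, and \eqref{key} gives $|n|\le4\nu(X_n)$.
\end{proof}

By Lemma~\ref{finite}, we can choose even integers $n_1<n_2<\cdots$ with $n_{i+1}>4\nu(X_{n_i})$. By Lemma~\ref{growth}, the numbers $\nu(X_{n_i})$ are strictly increasing. So the manifolds $X_{n_i}$ are pairwise nondiffeomorphic, and Theorem~\ref{main} is proved.\qed

\medskip
For example, let $G$ be Higman's infinite finitely presented group with no proper subgroup of finite index \cite{H}. The resulting symplectic manifolds have $H_1=0$ and no nontrivial finite covers at all. They are homeomorphic and have the same Seiberg--Witten invariants, yet no two are diffeomorphic. For the trivial group, on the other hand, one would have $g=1$ and $\rho=0$, and \eqref{key} would say nothing. We leave that case open.

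\end{document}
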